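# The optimal welfare guarantee for strategyproof allocation between two agents is 2√2 − 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two agents with normalized linear utilities share $m$ divisible items, without payments or priors. We determine the largest fraction of the optimal social welfare that strategyproof mechanisms can guarantee for all $m$. It is $2\sqrt2-2\approx0.8284$. The previous bounds were $0.67776$ and $0.8644$. The optimal mechanism has a one-line formula, discards nothing, and is envy-free. The matching impossibility result holds for all strategyproof mechanisms, including those that discard items. For two items, we prove Cheung's conjecture that $5/6$ is optimal when nothing is discarded, and we raise the best proved ratio with discarding from $0.833689$ to $0.8476$.

## 1. The problem and the results

### Model

Let $\Delta_m$ be the set of probability vectors in $\mathbb R^m$. The agents have valuations $p,q\in\Delta_m$, and we write $p(S)=\sum_{j\in S}p_j$. A *mechanism* maps reports $(p,q)$ to bundles $x(p,q),y(p,q)\in[0,1]^m$ with $x+y\le\mathbf 1$. It is *full* if $x+y=\mathbf 1$ always. It is *strategyproof* (SP) if, for all $p,p',q,q'$,

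$$\langle p,x(p,q)\rangle\ge\langle p,x(p',q)\rangle,\qquad \langle q,y(p,q)\rangle\ge\langle q,y(p,q')\rangle .$$

We assume no continuity or measurability.

The welfare is $\mathrm{SW}(p,q)=\langle p,x(p,q)\rangle+\langle q,y(p,q)\rangle$. The optimal welfare is $\sum_j\max(p_j,q_j)=1+d(p,q)$, where

$$d(p,q)=\sum_j(p_j-q_j)_+=\max_S\,\bigl(p(S)-q(S)\bigr)$$

is the total variation distance. A mechanism is *$\alpha$-competitive* if $\mathrm{SW}\ge\alpha(1+d)$ on every profile.

Let $\alpha_m$ be the supremum of the competitive ratios of SP mechanisms for $m$ items. Let $\alpha_m^{\rm full}$ be the same supremum over full SP mechanisms. Both are nonincreasing in $m$, since one can add an item that neither agent values.

### Previous results

Guo and Conitzer [4] posed the problem. They obtained ratio $0.828$ for two items, but the ratios of their mechanisms tend to $1/2$ as $m\to\infty$. Han, Su, Tang and Zhang [7] showed that no swap-dictatorial mechanism beats $1/2+o(1)$. Cole, Gkatzelis and Goel [3] proved $\alpha_m\ge2/3$ for all $m$, using the Partial Allocation mechanism [2], which discards resources.

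To my knowledge, the best previous bounds are those of Cheung [1], shown below. His upper bounds in the table come from linear programs solved by computer. His upper bound with a hand-checkable proof is $0.9523$.

| Quantity | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| $\inf_m\alpha_m$ | $0.67776$ | $0.8644$ | exactly $2\sqrt2-2$ |
| $\inf_m\alpha_m^{\rm full}$ | $1/2$ (equal split) | $5/6+10^{-9}$ | exactly $2\sqrt2-2$ |
| $\alpha_2^{\rm full}$ | $5/6$ | $5/6+10^{-9}$ | exactly $5/6$ |
| $\alpha_2$ | $0.833689$ | $0.8644$ | more than $0.8476$ |

Halpern, Psomas and Zhang [6] recently found a tight two-agent ratio of $(2+\sqrt2)/4$ in a different model, with indivisible items, i.i.d. values and expected welfare. That result is not comparable with the worst-case bounds studied here.

### New results

**Theorem 1 (any number of items).**

**(a)** For every $m$ there is a full SP mechanism that gives each agent utility exactly $\frac12\bigl(1+d(p,q)^2\bigr)$. It is envy-free and $(2\sqrt2-2)$-competitive.

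**(b)** For every $m\ge2$,

$$2\sqrt2-2\ \le\ \alpha_m^{\rm full}\ \le\ \alpha_m\ \le\ 2\sqrt2-2+\frac{3}{\ln m}.$$

**(c)** The whole welfare curve in (a) is optimal. That is, let $g:[0,1]\to\mathbb R$ be continuous, and suppose that for every $m$ some SP mechanism has $\mathrm{SW}(p,q)\ge g(d(p,q))$ on all profiles. Then $g(\delta)\le1+\delta^2$ for all $\delta\in[0,1]$.

**Theorem 2 (two items).**

**(a)** $\alpha_2^{\rm full}=5/6$, as conjectured in [1].

**(b)** $\alpha_2\ge(\sqrt{2717}-25)/32>0.8476$.

The only earlier mechanism-design result we use without proof is the existence of a $5/6$-competitive full SP mechanism for two items [1, Section 4]. It supplies the lower bound in Theorem 2(a). No proof uses a computer. The view of an SP allocation as a subgradient of a convex utility function is due to Rochet [8].

In the upper bounds we use the symmetrization of [4]. Replace $x(p,q)$ by $\frac12\bigl(x(p,q)+y(q,p)\bigr)$, and $y(p,q)$ by $\frac12\bigl(y(p,q)+x(q,p)\bigr)$. This preserves feasibility, fullness, strategyproofness, and every guarantee of the form $\mathrm{SW}\ge g(d)$. We may therefore assume that the mechanism is *anonymous*, meaning $y(p,q)=x(q,p)$.

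## 2. The optimal mechanism: proof of Theorem 1(a)

Given reports $p,q$, let

$$S=\{j:p_j>q_j\},\qquad a=p(S),\qquad b=q(S),\qquad d=a-b=d(p,q).$$

The mechanism allocates

$$\boxed{\;x=\tfrac12\mathbf 1+d\Bigl(\mathbf 1_S-\frac{a+b}{2}\,\mathbf 1\Bigr),\qquad y=\mathbf 1-x.\;}$$

Every agent values the bundle $\mathbf 1$ at exactly $1$, so this bundle can serve as money. Starting from the equal split, agent 1 buys $d$ units of the bundle $\mathbf 1_S$ at the average of the two reported values.

**Feasibility.** We have

$$x_j=\frac{1+(1-b)^2-(1-a)^2}{2}\quad(j\in S),\qquad x_j=\frac{1+b^2-a^2}{2}\quad(j\notin S).$$

Both numbers lie in $[0,1]$ because $a,b\in[0,1]$.

**Strategyproofness.** Since $\frac{a+b}2=b+\frac d2=a-\frac d2$, for all $p',q'\in\Delta_m$ we have

$$\langle p',x\rangle=\frac{1-d^2}{2}+d\,\bigl(p'(S)-q(S)\bigr),\qquad 
\langle q',y\rangle=\frac{1-d^2}{2}+d\,\bigl(p(S)-q'(S)\bigr).$$

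Taking $p'=p$ and $q'=q$ shows that a truthful agent gets $(1+d^2)/2$.

Now suppose agent 1 has true valuation $p'$ and reports $p$. Put $d'=d(p',q)$. Then

$$\langle p',x\rangle\le\frac{1-d^2}{2}+dd'=\frac{1+d'^2}{2}-\frac{(d-d')^2}{2}.$$

This is at most her truthful utility $(1+d'^2)/2$. The same argument applies to agent 2.

**Welfare and envy.** Each agent values her own bundle at least $1/2$, and hence the other bundle at most $1/2$. By the AM–GM inequality,

$$\frac{\mathrm{SW}}{1+d}=\frac{1+d^2}{1+d}=(1+d)+\frac2{1+d}-2\ge2\sqrt2-2,$$

with equality at $d=\sqrt2-1$. ∎

## 3. The matching upper bound: proof of Theorem 1(b) and (c)

We construct a random circle of valuations whose law is invariant under rotation. Two valuations at angle $2\theta$ are at distance about $\sin\theta$. Strategyproofness and feasibility will force the quantity (expected welfare $-\,1$)$/\sin^2\theta$ to be almost nondecreasing in $\theta$. At $\theta=\pi/2$ this quantity is at most $1$. Hence the expected welfare cannot be much more than $1+\sin^2\theta$.

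Fix $m\ge2$, an anonymous SP mechanism $x$, and $\delta\in(0,1)$. Put

$$L=\ln m,\qquad \theta_0=\arcsin\delta,\qquad h=\frac{\pi/2-\theta_0}{N},$$

where the integer $N$ will tend to infinity. Constants in $O(\cdot)$ depend only on $\delta$.

### Step 1. Unnormalized valuations

For $V\in\mathbb R_{\ge0}^m$ write $|V|=\sum_jV_j$. Choose a Borel map $V\mapsto[V]$ into a finite subset of $\Delta_m$ such that

$$\bigl\|V-|V|\,[V]\bigr\|_1\le h^2|V|. \tag{1}$$

For example, round $V/|V|$ to a finite $h^2$-net, and choose $[0]$ arbitrarily. Define $X(P,Q)=x([P],[Q])$. The rounding serves only to make $X$ measurable.

Feasibility and anonymity give

$$X(P,Q)+X(Q,P)\le\mathbf 1. \tag{2}$$

The entries of $X(P',Q)-X(P,Q)$ lie in $[-1,1]$. So strategyproofness for the valuation $[P']$, together with (1), gives

$$\langle P',X(P',Q)\rangle\ge\langle P',X(P,Q)\rangle-h^2|P'|. \tag{3}$$

### Step 2. A random circle of valuations

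Let $Z$ have density $\frac m{m-1}z^{-2}$ on $[1,m]$. This is a truncation of the equal-revenue distribution from auction theory. We have $\mathbb EZ=\frac m{m-1}L\ge L$ and $\mathbb EZ^2=m$. For every bounded Borel function $\psi$,

$$\frac{\mathbb E[Z\psi(Z)]}{\mathbb EZ}=\frac1L\int_0^L\psi(e^\tau)\,d\tau. \tag{4}$$

Give each item $j$ a copy $Z_j$ of $Z$ and a uniform angle $\Phi_j\in\mathbb R/2\pi\mathbb Z$, all independent. Let $c(\phi)=\max(\cos\phi,0)$ and $\kappa=\pi/(m\,\mathbb EZ)$. For each angle $\beta$ define the random vector $V(\beta)$ by

$$V_j(\beta)=\kappa Z_j\,c(\Phi_j-\beta).$$

The averages of $c$ and $c^2$ over the circle are $1/\pi$ and $1/4$. Therefore

$$\mathbb E|V(\beta)|=1,\qquad \sum_j\mathbb E\bigl[V_j(\beta)^2\bigr]\le\frac{\pi^2}{4L^2}. \tag{5}$$

For $\theta\in[\theta_0,\pi/2]$, consider the profile $P=V(\theta)$, $Q=V(-\theta)$. Reflecting all the angles shows that $(P,Q)$ and $(Q,P)$ have the same law. Define

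$$u(\theta)=\mathbb E\langle P,X(P,Q)\rangle=\mathbb E\langle Q,X(Q,P)\rangle\in[0,1].$$

### Step 3. The average allocation at each angle

Let $P^{j\leftarrow s}$ denote $P$ with its $j$th coordinate replaced by $s$. For $s,t\ge0$ define

$$f_\theta(s,t)=\frac1m\sum_j\mathbb E\,X_j\bigl(P^{j\leftarrow s},Q^{j\leftarrow t}\bigr)\in[0,1].$$

By (2) and the symmetry of the law of $(P,Q)$, we have $f_\theta(s,t)+f_\theta(t,s)\le1$. Next define

$$\xi_\theta(\phi)=\frac1L\int_0^L f_\theta\bigl(\kappa e^\tau c(\phi-\theta),\ \kappa e^\tau c(\phi+\theta)\bigr)\,d\tau\in[0,1].$$

Since $c$ is even,

$$\xi_\theta(\phi)+\xi_\theta(-\phi)\le1. \tag{6}$$

In the $j$th term of $\langle V(\beta),X(P,Q)\rangle$, condition on $(Z_j,\Phi_j)$. Independence of the items and (4) give, for every $\beta$,

$$\mathbb E\langle V(\beta),X(P,Q)\rangle=\frac12\int_{-\pi}^{\pi}c(\phi-\beta)\,\xi_\theta(\phi)\,d\phi. \tag{7}$$

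Let $J_\theta=[\theta-\frac\pi2,\theta+\frac\pi2]$. Taking $\beta=\theta$ gives the first formula below, and the second defines $D(\theta)$:

$$2u(\theta)=\int_{J_\theta}\cos(\phi-\theta)\,\xi_\theta(\phi)\,d\phi,\qquad 
D(\theta)=\int_{J_\theta}\sin(\phi-\theta)\,\xi_\theta(\phi)\,d\phi. \tag{8}$$

Note that $|D(\theta)|\le2$.

### Step 4. The incentive inequality

**Lemma 3.** If $\theta_0\le\theta\le\pi/2-h$, then $u(\theta+h)\ge u(\theta)+hD(\theta)-O(h^2)$.

*Proof.* Let $P'=V(\theta+2h)$. By rotation invariance, $(P',Q)$ has the same law as $(V(\theta+h),V(-\theta-h))$. Hence (3), (5) and (7) give

$$u(\theta+h)=\mathbb E\langle P',X(P',Q)\rangle\ge\frac12\int_{-\pi}^{\pi}c(\phi-\theta-2h)\,\xi_\theta(\phi)\,d\phi-h^2.$$

Consider the error term

$$c(\phi-\theta-2h)-c(\phi-\theta)-2h\sin(\phi-\theta)\,\mathbf 1_{J_\theta}(\phi).$$

It is $O(h)$ within circular distance $2h$ of the two endpoints of $J_\theta$, and $O(h^2)$ elsewhere. Its $L^1$ norm is therefore $O(h^2)$. Since $0\le\xi_\theta\le1$, the claim follows from (8). ∎

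### Step 5. The supply inequality

**Lemma 4.** If $\theta_0\le\theta<\pi/2$, then

$$2u(\theta)\cos\theta-D(\theta)\sin\theta\ \le\ \cos\theta-\frac{2\cos\theta\,\ln\cos\theta}{L}.$$

*Proof.* By (8) and the addition formula for the cosine, the left side equals

$$\int_{J_\theta}\cos\phi\;\xi_\theta(\phi)\,d\phi.$$

We split $J_\theta$ at the point $\frac\pi2-\theta$.

*Items valued by both agents.* The first part is $|\phi|\le\frac\pi2-\theta$. By (6), it contributes at most

$$\int_0^{\pi/2-\theta}\cos\phi\,d\phi=\cos\theta.$$

*Items valued only by agent 1.* The second part is $|\phi-\frac\pi2|\le\theta$. It contributes

$$\int_0^\theta\sin t\,\Bigl[\xi_\theta\bigl(\tfrac\pi2-t\bigr)-\xi_\theta\bigl(\tfrac\pi2+t\bigr)\Bigr]dt. \tag{9}$$

Here $c(\phi+\theta)=0$. So for $0\le t<\theta$,

$$\xi_\theta\bigl(\tfrac\pi2\mp t\bigr)=\frac1L\int_0^Lf_\theta\bigl(\kappa e^\tau\sin(\theta\pm t),\,0\bigr)\,d\tau.$$

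These two numbers are averages of the same $[0,1]$-valued function $\tau\mapsto f_\theta(\kappa e^\tau,0)$ over two intervals of length $L$. The intervals differ by a shift of

$$\ell(t)=\ln\frac{\sin(\theta+t)}{\sin(\theta-t)}\ge0.$$

The averages thus differ by at most $\ell(t)/L$. Hence (9) is at most $I/L$, where $I=\int_0^\theta\ell(t)\sin t\,dt$.

To evaluate $I$, note that $\ell'(t)=\sin2\theta/(\cos^2t-\cos^2\theta)$. Integrate by parts, using $\cos\theta-\cos t$ as the antiderivative of $\sin t$. Both boundary terms vanish, and

$$I=\sin2\theta\int_0^\theta\frac{dt}{\cos t+\cos\theta}
=2\cos\theta\left[\ln\frac{\cos\frac{\theta-t}2}{\cos\frac{\theta+t}2}\right]_{t=0}^{t=\theta}
=-2\cos\theta\,\ln\cos\theta.$$

Adding the two contributions proves the lemma. ∎

### Step 6. Integration

Let $H(s)=-s\ln s-(1-s)\ln(1-s)$ be the binary entropy, so that $H\le\ln2$.

**Lemma 5.** As $N\to\infty$,

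$$2u(\theta_0)\le1+\delta^2+\frac{H(\delta^2)}L+o(1).$$

*Proof.* Put $G(\theta)=(2u(\theta)-1)/\sin^2\theta$. Uniformly for $\theta\in[\theta_0,\pi/2-h]$,

$$\frac1{\sin^2(\theta+h)}=\frac1{\sin^2\theta}-\frac{2h\cos\theta}{\sin^3\theta}+O(h^2).$$

Applying Lemma 3 and then Lemma 4 gives

$$G(\theta+h)-G(\theta)\ \ge\ \frac{2h}{\sin^3\theta}\Bigl(D(\theta)\sin\theta-(2u(\theta)-1)\cos\theta\Bigr)-O(h^2)
\ \ge\ \frac hL\cdot\frac{4\cos\theta\,\ln\cos\theta}{\sin^3\theta}-O(h^2).$$

Sum over $\theta=\theta_0+ih$ for $0\le i<N$. The errors total $O(h)$. The last fraction extends continuously to $\theta=\pi/2$, so its Riemann sums converge. Using $G(\pi/2)\le1$ and substituting $s=\sin^2\theta$, we get

$$G(\theta_0)\le1+\frac1L\int_{\delta^2}^1\frac{-\ln(1-s)}{s^2}\,ds+o(1).$$

The derivative of $H(s)/s$ is $\ln(1-s)/s^2$, so the integral equals $H(\delta^2)/\delta^2$. Multiplying by $\delta^2$ proves the lemma. ∎

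### Step 7. Return to normalized valuations

Take $\theta=\theta_0$, and let $p=[P]$ and $q=[Q]$. By (5) and independence, $|P|$ has mean $1$ and variance at most $\pi^2/(4L^2)$. By (1), $\|P-p\|_1\le h^2|P|+\bigl||P|-1\bigr|$. The same holds for $Q$. Thus the random variable $R=\|P-p\|_1+\|Q-q\|_1$ satisfies

$$\mathbb ER\le\frac\pi L+2h^2. \tag{10}$$

Let $S=\{j:\sin\Phi_j>0\}$. Then $P_j\ge Q_j$ on $S$ and $P_j\le Q_j$ off $S$. Moreover,

$$\mathbb E\,P(S)=\mathbb E\,Q(S^c)=\frac12\int_0^\pi c(\phi-\theta_0)\,d\phi=\frac{1+\delta}2. \tag{11}$$

**Proof of (b).** The lower bound is part (a). For the upper bound, suppose the mechanism is $\alpha$-competitive, with $0\le\alpha\le1$. The optimal welfare at $(p,q)$ is at least $p(S)+q(S^c)$, so

$$\langle p,\,X(P,Q)-\alpha\mathbf 1_S\rangle+\langle q,\,X(Q,P)-\alpha\mathbf 1_{S^c}\rangle\ge0.$$

The second argument of each inner product has entries in $[-1,1]$. Replacing $p,q$ by $P,Q$ therefore changes the left side by at most $R$. Taking expectations and using (10) and (11),

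$$\alpha(1+\delta)\le2u(\theta_0)+\frac\pi L+2h^2.$$

Apply Lemma 5 and let $N\to\infty$. With $\delta=\sqrt2-1$ we obtain

$$\alpha\le\frac{1+\delta^2}{1+\delta}+\frac{\pi+\ln2}{(1+\delta)L}\le2\sqrt2-2+\frac3{\ln m}.\qquad∎$$

**Proof of (c).** Fix $\delta\in(0,1)$. For each $m$, apply the construction to an anonymous SP mechanism with $\mathrm{SW}\ge g(d)$. Choose $N$ so large that $h^2$ and the $o(1)$ term of Lemma 5 are at most $1/L$.

The sum $\sum_j(P_j-Q_j)_+=P(S)-Q(S)$ has mean $\delta$, by (5) and (11). Its terms are independent and the $j$th lies in $[0,P_j]$, so its variance is at most $\pi^2/(4L^2)$. It differs from $d(p,q)$ by at most $R$. Hence $d(p,q)\to\delta$ in probability as $m\to\infty$, and so $\mathbb E\,g(d(p,q))\to g(\delta)$. On the other hand,

$$\mathbb E\,g(d(p,q))\le\mathbb E\,\mathrm{SW}(p,q)\le2u(\theta_0)+\mathbb ER\le1+\delta^2+O(1/L).$$

Thus $g(\delta)\le1+\delta^2$. The cases $\delta=0$ and $\delta=1$ follow by continuity. ∎

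## 4. Two items without discarding: proof of Theorem 2(a)

A full two-item mechanism resembles a budget-balanced mechanism for bilateral trade. The argument below is motivated by Hagerty and Rogerson's posted-price characterization in that setting [5], but does not use it.

Take an anonymous, full, $\alpha$-competitive SP mechanism. Write the valuations as $(a,1-a)$ and $(t,1-t)$. Let $(x_1,x_2)$ be agent 1's bundle, and put $z(a,t)=x_1-x_2\le1$. The truthful utilities are $U_1=x_2+az$ and $U_2=1-x_2-tz$, so

$$\mathrm{SW}=1+(a-t)\,z(a,t). \tag{12}$$

Strategyproofness says that

$$U_1(a',t)\ge U_1(a,t)+(a'-a)z(a,t),\qquad U_2(a,t')\ge U_2(a,t)-(t'-t)z(a,t).$$

Thus $U_1$ is convex in $a$ with subgradient $z$, and $U_2$ is convex in $t$ with subgradient $-z$. In particular, $z$ is nondecreasing in $a$ and nonincreasing in $t$, which also makes it Lebesgue measurable.

When $a=t$, anonymity and fullness force the equal split, so $z=0$ and $U_1=U_2=1/2$. Integrating the subgradients from the diagonal and comparing with (12), we get, for $t<a$,

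$$z(a,t)=\frac1{a-t}\int_t^a\bigl(z(s,t)+z(a,s)\bigr)\,ds. \tag{13}$$

For an interval $[t,a]\subseteq[0,1]$ define $\mu([t,a])=z(a,t)$. Then $0\le\mu\le1$, and $\mu$ is monotone under inclusion. Equation (13) says that cutting an interval at a uniformly random point preserves the expected sum of $\mu$ over the pieces.

By induction, the same holds for any fixed number of independent uniform cuts. Indeed, each new cut is uniform in the piece in which it lands.

Now take a Poisson process of rate $\rho$ on $[0,1]$. For an interval $K$, let $\Sigma(K)$ be the sum of $\mu$ over the pieces into which the process cuts $K$. Conditioning on the number of points in $K$ shows that $\mathbb E\,\Sigma(K)=\mu(K)$.

Fix $0<s<1/2$, and let $K_1=[0,s]$ and $K_2=[1-s,1]$. Suppose the process has a point in $(s,1-s)$. Then the pieces of $K_1$ and $K_2$ lie in pairwise distinct pieces of $[0,1]$, so

$$\Sigma([0,1])\ge\Sigma(K_1)+\Sigma(K_2).$$

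The existence of such a point is independent of the process on $K_1\cup K_2$. Since $\Sigma\ge0$, it follows that

$$1\ge\mu([0,1])\ge\bigl(1-e^{-\rho(1-2s)}\bigr)\bigl(\mu(K_1)+\mu(K_2)\bigr).$$

Letting $\rho\to\infty$ shows that $\mu(K_i)\le1/2$ for some $i$. At the corresponding profile, the welfare is at most $1+s/2$ by (12), while the optimum is $1+s$. Letting $s\uparrow1/2$ gives $\alpha\le5/6$. Cheung's mechanism [1, Section 4] attains this value. ∎

## 5. Two items with discarding: proof of Theorem 2(b)

Define an even function $W$ and an odd function $k$ on $[-1,1]$ by

$$W(d)=\begin{cases}\dfrac{76d^2+52d-9}{128},&0\le d\le\frac12,\\[2mm] \dfrac{7d^2+d}{8},&\frac12\le d\le1,\end{cases}
\qquad
k(d)=\begin{cases}\dfrac{d(1-d)}4,&0\le d\le\frac12,\\[2mm] \dfrac1{16},&\frac12\le d\le1.\end{cases}$$

The function $k$ is continuously differentiable, with $k'\ge0$. The function $W$ is continuously differentiable except at $0$, where its derivative jumps from $-13/32$ to $13/32$. Set $W'(0)=0$.

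Suppose an agent reports $(a,1-a)$ and her opponent reports $(t,1-t)$. Put $s=a-t$ and $v=a+t-1$, and let

$$F(a,t)=\frac{1+W(s)}2+v\,k(s),\qquad z(a,t)=\frac{W'(s)}2+k(s)+v\,k'(s).$$

The agent receives the bundle

$$B(a,t)=\bigl(F+(1-a)z,\ \ F-az\bigr).$$

Her opponent receives $B(t,a)$.

**Strategyproofness.** For $s\ne0$ we have $z=\partial_aF$. For $s\notin\{0,\pm\frac12\}$,

$$\partial_az=\tfrac12W''(s)+2k'(s)+v\,k''(s).$$

This is at least $\frac{19}{32}-\frac12>0$ when $0<|s|<\frac12$, and it equals $\frac78$ when $|s|>\frac12$. Also, $z$ is continuous at $s=\pm\frac12$. At $s=0$ it jumps upward and takes the midpoint value.

So $F(\cdot,t)$ is convex with subgradient $z(\cdot,t)$. An agent of type $a'$ who reports $a$ gets

$$F(a,t)+(a'-a)z(a,t)\le F(a',t),$$

with equality when $a=a'$.

**Feasibility.** We have $B_1(a,t)=B_2(1-a,1-t)$, so it suffices to check item 2.

*Nonnegativity.* The subgradient inequality at $a=1$ gives

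$$B_2(a,t)\ge B_2(1,t)+a\bigl(z(1,t)-z(a,t)\bigr)\ge B_2(1,t).$$

With $d=1-t$,

$$B_2(1,t)=\frac{1+W(d)-W'(d)}2-d\,k(d)-(1-d)k'(d)=
\begin{cases}
55/256,&d=0,\\
(3+92d-116d^2+64d^3)/256,&0<d\le\frac12,\\
7(1-d)^2/16,&\frac12\le d\le1.
\end{cases}$$

All three expressions are nonnegative. For the middle one, use $92d\ge116d^2$.

*Supply.* By symmetry assume $d=a-t\ge0$. Using $-v(1+v)\le\frac14$ and $k'\ge0$,

$$\begin{aligned}
B_2(a,t)+B_2(t,a)-1&=W(d)-\tfrac d2W'(d)-d\,k(d)-v(1+v)\,k'(d)\\
&\le W(d)-\tfrac d2W'(d)-d\,k(d)+\tfrac14k'(d).
\end{aligned}$$

For $d\le\frac12$ the last expression equals $(2d-1)(4d-1)^2/128\le0$. For $d\ge\frac12$ it equals $0$.

**Welfare.** With $d=|a-t|$, the welfare is $F(a,t)+F(t,a)=1+W(d)$. The second polynomial in the definition of $W$ exceeds the first by $9(2d-1)^2/128$. So the first polynomial is a lower bound for $W$ on all of $[0,1]$. With $r=1+d$, the AM–GM inequality gives

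$$\frac{\mathrm{SW}}{1+d}\ge\frac{76d^2+52d+119}{128(1+d)}=\frac{76r+143/r-100}{128}\ge\frac{\sqrt{2717}-25}{32}.$$

Since $52.124^2<2717$, this exceeds $0.8476$. ∎

## 6. Remaining questions

Theorem 1 determines $\lim_m\alpha_m$ and $\lim_m\alpha_m^{\rm full}$, and shows that the advantage of discarding items vanishes as $m\to\infty$. It does not determine $\alpha_m$ for a fixed $m$, and its upper bound falls below $0.8644$ only when $m$ is very large. The exact value of $\alpha_2$ and the true rate at which $\alpha_m$ converges to $2\sqrt2-2$ remain open.
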